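\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf Stability conditions and hyperplane sections of Calabi-Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}

\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Stabn}{\operatorname{Stab}_{\mathrm n}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\aA}{\mathcal{A}}
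\newcommand{\dD}{\mathcal{D}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\zZ}{\mathcal{Z}}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Toda's covering theorems for stability conditions on
three dimensional flat elliptic fibrations and smooth $K3$ fibrations. In both
cases we lift stability conditions from the surface lying over a hyperplane
section of the base, by reordering filtrations. In the elliptic case the surface
is then handled by one wall-crossing computation. No birational geometry of
threefolds, perverse sheaves or moduli spaces are needed.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proofs of the two main theorems
of Y.~Toda's paper~\cite{Tod}. They describe a component of Bridgeland's space
of stability conditions~\cite{Br1}, for a Calabi-Yau fibration over a local base,
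as a regular covering of the complement of a family of hyperplanes.

Let $R$ be a normal complete local Noetherian $\CC$-algebra with residue field
$\CC$, and put $S=\Spec R$. Let $f\colon X\to S$ be a projective surjection with
connected fibers, where $X$ is a regular threefold with $\omega_X\cong\oO_X$.
We write $X_0$ for the closed fiber, $D(X/S)\subset D^b(\Coh X)$ for the
subcategory of complexes supported on $X_0$, and $\Stab(X/S)$ for its space of
locally finite numerical stability conditions. In the two cases below this space
has standard points $\sigma_{(\beta,\omega)}$, recalled in Sections~4 and~5.
Their connected component is denoted by $\Stab^{\circ}(X/S)$.

Suppose first that $f$ is a flat elliptic fibration, and let $F$ be the one cycle
of $X_0$. An object $E\in D(X/S)$ has a one cycle $l(E)$ and an Euler
characteristic $\chi(E)$, and the numerical central charges are the functions
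\begin{equation}\label{charge}
Z(E)=D\cdot l(E)-\lambda\chi(E),\qquad
(\lambda,D)\in\CC\oplus N^1(X/S)_{\CC}.
\end{equation}
Put $V=F^{\perp}\subset N^1(X/S)$ and fix $H\in N^1(X/S)$ with $H\cdot F=1$.
To $Z$ we attach the real $2\times2$ matrix with columns $\lambda$ and
$D\cdot F$, and the vector $D-(D\cdot F)H\in V_{\CC}$. This identifies the open
set $\Imm(\bar\lambda\,D\cdot F)>0$ with $\GL^+(2,\RR)\times V_{\CC}$. In it,
let $\widetilde H_{k,l}$ be the locus $D\cdot l=k\lambda$.

\begin{thm}\label{main1}
Let $f\colon X\to S$ be a flat elliptic fibration as above. Suppose that
$Y=f^{-1}(T)$ is regular for some hyperplane section $0\in T\subset S$, and let
$\Delta$ be the set of integral one cycles on $X_0$ with self-intersection $-2$
in $Y$. Then taking central charges is a regular covering map
$$\zZ\colon\Stab^{\circ}(X/S)\longrightarrow
\Omega:=\bigl(\GL^+(2,\RR)\times V_{\CC}\bigr)\setminus
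\bigcup_{(k,l)\in\ZZ\times\Delta}\widetilde H_{k,l}.$$
\end{thm}

This is~\cite[Theorem 1.1]{Tod}, with a necessary correction to the description
of the target. There $V$ is introduced as the span of the $f$-vertical divisors,
but it is used as $F^{\perp}$ when the coordinates are defined, and a set
$W_{\rm ref}\cdot\Lambda$ appears in place of $\Delta$. Whenever the two meanings
of $V$ agree, the two targets are the same set. They do not always agree, and then
the target as literally defined in~\cite{Tod} has too small a dimension.
Both assertions are proved in the appendix, which is not used elsewhere.

For a smooth $K3$ fibration, let $\pP_0^+(X_0)$ be Bridgeland's period domain for
the closed fiber (see Section~5), and let $\pP_0^+(X/S)$ be its intersection with
$\CC\oplus N^1(X/S)_{\CC}\oplus\CC$. We also obtain~\cite[Theorem 1.2]{Tod}:

\begin{thm}\label{main2}
If $f\colon X\to S$ is a smooth $K3$ fibration, then
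$\zZ\colon\Stab^{\circ}(X/S)\to\pP_0^+(X/S)$ is a regular covering map.
\end{thm}

Toda proves the two theorems by different methods. For the first he works on $X$
and its birational models. He uses Kawamata's results on the movable cone, flop
equivalences, $EZ$-twists, perverse coherent sheaves, relative moduli spaces of
twisted semistable sheaves and the arguments of~\cite{Tsm}. For the second he
restricts stability conditions to $X_0$ by a theorem of Polishchuk, and applies
Bridgeland's theorem on $K3$ surfaces~\cite{Br2}.

More recent work offers another route. Fushimi~\cite[Theorem C]{Fu}, extending
\cite[Section 5]{Tod} and~\cite{Kaw}, identifies stability conditions on
$D(X/S)$ with those on the closed fiber, using dg resolutions and t-structures on
unbounded derived categories. Karube~\cite{Kar} proves a covering theorem for
reducible Kodaira curves. For this he descends spherical twists to the singular
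curve and constructs boundary stability conditions by tilting. Integral fibers
are treated in~\cite{BK} and~\cite{DV}. These results can be combined to yield
Theorem~\ref{main1}, but we use none of them.

Our proof works on the surface $Y$, which lies between the threefold and the
curve. On $Y$, Riemann-Roch bounds the classes of all stable objects, which gives
the covering property at once. There is only one type of wall, and it is crossed
by an ordinary spherical twist. We never have to construct a stability condition
on a wall or find its heart. To return to $X$ it is enough to lift stability
conditions, and this takes one induction. Restriction from $X$ to $Y$ is not
needed. Thus the inputs for Theorem~\ref{main1} are Bridgeland's deformation
theorem, spherical twists, and textbook facts on fibered surfaces and affine root
systems. For Theorem~\ref{main2} we quote the main theorem of~\cite{Br2}, as Toda
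does.

Several ideas are borrowed. Passing to a hyperplane section appears, for
$cA_n$-singularities, in the appendix of~\cite{Tod}. Theorem~\ref{lift} is
contained in Fushimi's theorem, and our proof of it adapts to slicings the
reordering argument given for hearts by Macr\`\i, Mehrotra and
Stellari~\cite[Lemma 2.11]{MMS}. The treatment of $Y$, in particular
Lemmas~\ref{cover} and~\ref{points} and the use of twists to cross walls, is
modeled on~\cite{Br2}.

\subsection*{Notations and Conventions}
Points of schemes are closed unless stated otherwise. For objects $A$ and $B$ of
a triangulated category, $A*B$ is the class of objects $E$ which fit into a
triangle $A\to E\to B\to A[1]$. This operation extends to classes of objects and
is associative. References to~\cite{Tod} are to the arXiv version.

\section{Stability conditions and covering maps}

In this section we recall what we need from~\cite{Br1}. Let $\dD$ be a
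triangulated category with a surjection from $K(\dD)$ to a free Abelian group
$\Gamma$ of finite rank. Fix a norm on $\Gamma_{\RR}$ and give
$\Hom(\Gamma,\CC)$ the operator norm. For a stability condition $\sigma=(Z,\pP)$
with $Z\in\Hom(\Gamma,\CC)$, put
$$c(\sigma)=\inf\{\,|Z(E)|/\|E\| : E\mbox{ is semistable in }\sigma\,\}.$$
Let $\Stab(\dD)$ be the set of those $\sigma$ with $c(\sigma)>0$, that is, with
the support property.

For such $\sigma$ the masses of non-zero objects are bounded below, so $\pP(I)$
has finite length for every interval $I$ of length less than one. In particular
$\sigma$ is locally finite, and $c(\sigma)$ can be computed on stable objects.
The condition $c(\sigma)>0$ says that Bridgeland's generalized norm
$\|\cdot\|_{\sigma}$ is finite on $\Hom(\Gamma,\CC)$. Hence, by
\cite[Lemma 6.2]{Br1}, $\Stab(\dD)$ is a union of connected components of the
space of all locally finite stability conditions with central charge in
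$\Hom(\Gamma,\CC)$.

For $\tau=(Z',\pP')$, put
\begin{align*}
d(\sigma,\tau)&=\sup_{E\neq0}\,\max_{\pm}
|\phi^{\pm}_{\sigma}(E)-\phi^{\pm}_{\tau}(E)|\\
&=\inf\{\varepsilon : \pP'(\phi)\subset
\pP([\phi-\varepsilon,\phi+\varepsilon])\mbox{ for all }\phi\},
\end{align*}
where $\phi^{\pm}$ are the extreme Harder-Narasimhan phases
\cite[Lemma 6.1]{Br1}. In $\Stab(\dD)$ one has $\tau\to\sigma$ if and only if
$Z'\to Z$ and $d(\sigma,\tau)\to0$. So semistability of a given object is a closed
condition. If $d(\sigma,\tau)<1/8$, then decomposing a $\tau$-semistable object in
$\sigma$ gives
$$c(\tau)\ge\cos(\pi/8)\,c(\sigma)-\|Z'-Z\|.$$
Thus $c$ is locally bounded away from zero on $\Stab(\dD)$.

\begin{thm}\label{deform}{\bf\cite[Theorems 1.2, 7.1 and Lemma 6.4]{Br1}}
The space $\Stab(\dD)$ is Hausdorff, and
$\zZ\colon\Stab(\dD)\to\Hom(\Gamma,\CC)$ is a local homeomorphism. It has a
continuous section through $\sigma=(Z,\pP)$ over the ball
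$\|Z'-Z\|<c(\sigma)/4$.
\end{thm}

The constant comes from taking $\varepsilon=1/10$ in~\cite[Theorem 7.1]{Br1},
since $\sin(\pi/10)>1/4$. Two continuous sections over a connected set coincide
as soon as they agree at one point. This gives the following.

\begin{cor}\label{even}
Let $O\subset\Hom(\Gamma,\CC)$ be an open ball of diameter less than $c_0/4$, and
suppose that $c\ge c_0$ on $\zZ^{-1}(O)$. Then $O$ is evenly covered by $\zZ$.
\end{cor}

Finally, an autoequivalence $\Phi$ which acts on $\Gamma$ sends $(Z,\pP)$ to
$(Z\circ\Phi^{-1},\Phi\pP)$. A number $z\in\CC$ sends it to
$(e^{-i\pi z}Z,\pP(\,\cdot+\Ree z))$, and $z\in\ZZ$ acts as the shift $[z]$.

\section{Lifting theorem for stability conditions}

In this section $t$ is a non-zero element of the maximal ideal of $R$,
$T\subset S$ is its zero scheme, and $i\colon Y=f^{-1}(T)\hookrightarrow X$ is
the inclusion. Let $D(Y/T)\subset D^b(\Coh Y)$ consist of the complexes supported
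on $X_0$. Filtering by cohomology sheaves and then by powers of $t$, we see that
every object of $D(X/S)$ is an iterated extension of objects of $i_*D(Y/T)$.
By d\'evissage the two categories have the same Grothendieck group, and we use
the same quotient $\Gamma$ for both.

\begin{thm}\label{lift}
For $\sigma=(Z,\pP)\in\Stab(D(Y/T))$, let $\widetilde\pP(\phi)$ be the extension
closure of $i_*\pP(\phi)$. Then $\iota(\sigma)=(Z,\widetilde\pP)$ belongs to
$\Stab(D(X/S))$, and $\iota$ maps each connected component homeomorphically onto
a connected component.
\end{thm}

\noindent\textit{Proof}.
For $A\in D(Y/T)$ there is the usual triangle
$A[1]\to\mathbf{L}i^*i_*A\to A$; cf.~\cite[Lemma 3.3]{BO}. (If $K$ is the Koszul dg
algebra of $t$, it comes from the fact that the multiplication
$K\otimes_{\oO_X}K\to K$ has kernel $K[1]$.) By adjunction we get an exact sequence
\begin{equation}\label{hom}
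\Hom_Y(A,B)\stackrel{i_*}{\longrightarrow}\Hom_X(i_*A,i_*B)
\longrightarrow\Hom_Y(A[1],B).
\end{equation}

\begin{step}
$\iota(\sigma)$ is a stability condition, and $c(\iota(\sigma))=c(\sigma)$.
\end{step}
By~(\ref{hom}), $\Hom(\widetilde\pP(\phi),\widetilde\pP(\phi'))=0$ for
$\phi>\phi'$. The only other axiom needing proof is the existence of
Harder-Narasimhan filtrations. Call an object \textit{sorted} if it lies in
$$i_*A_1*\cdots*i_*A_n,\qquad A_j\in\pP(\phi_j),\quad\phi_1\ge\cdots\ge\phi_n.$$
We claim that for such $A_j$ and any $B\in D(Y/T)$, each object
$$E\in i_*A_1*\cdots*i_*A_n*i_*B$$
is sorted, and that it can be sorted with all phases at least $\psi$ if $B$ and
the $A_j$ lie in $\pP([\psi,\infty))$.

For $n=0$, use the Harder-Narasimhan filtration of $B$. For $n>0$, write
$B\in B'*B''$ with $B'\in\pP((\phi_n,\infty))$ and
$B''\in\pP((-\infty,\phi_n])$. Since $\Hom_Y(B'[1],A_n[1])=0$, every morphism
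$i_*B'\to i_*A_n[1]$ comes from $Y$ by~(\ref{hom}). Therefore
$$E\in(i_*A_1*\cdots*i_*A_{n-1}*i_*M)*i_*B''$$
for some $M\in A_n*B'\subset\pP([\phi_n,\infty))$. By induction the objects in
parentheses are sorted with phases at least $\phi_n$. Appending the
Harder-Narasimhan factors of $B''$ proves the claim.

Applying the claim repeatedly, we find that every object of $D(X/S)$ is sorted.
Merging factors of equal phase gives its Harder-Narasimhan filtration.
The equality $c(\iota(\sigma))=c(\sigma)$ holds because $|Z|$ is additive and
$\|\cdot\|$ is subadditive on $\widetilde\pP(\phi)$.

\begin{step}
$\iota$ is an open embedding with closed image.
\end{step}
The functor $i_*$ kills no non-zero object, so it preserves Harder-Narasimhan
filtrations. Hence $\pP(\phi)=\{E : i_*E\in\widetilde\pP(\phi)\}$, and $\iota$ is
injective. It commutes with $\zZ$, and by the second formula for $d$ it does not
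increase $d$. So it is continuous, and it is open by Theorem~\ref{deform}.

Let $\tau$ lie in the closure of the image. Choose $c_0>0$, an open ball $O$ of
diameter less than $c_0/4$, and a section $s$ over $O$ through $\tau$, such that
$c\ge c_0$ on $s(O)$. The open set $s(O)$ contains some $\iota(\sigma)$. Then
$c(\sigma)\ge c_0$, so there is a section $s'$ over $O$ through $\sigma$. The
sections $\iota\circ s'$ and $s$ agree at a point, hence everywhere. Thus $\tau$
is in the image. $\quad\square$

\section{Stability conditions for elliptic fibrations}

In this section we prove Theorem~\ref{main1}, and we keep its hypotheses.

\subsection*{The lattice of the hyperplane section}
Since $f$ is flat and $Y$ is regular, $T$ is the spectrum of a discrete valuation
ring. By adjunction $\omega_Y$ is trivial. Let $C_1,\dots,C_{\rho}$ be the
irreducible components of $X_0$ with their reduced structures, and put
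$Q=\bigoplus\ZZ C_j$. As $R$ is complete, for each $j$ there is a divisor on $X$
which meets $C_j$ in a point and misses the other components. Hence
$N^1(X/S)=\Hom(Q,\RR)$, and $E\mapsto(l(E),\chi(E))$ identifies the numerical
Grothendieck group of $D(X/S)$ with
$$\Gamma=Q\oplus\ZZ.$$
We write $p=(0,1)$ for the class of a point. The ample cone
$\aA\subset N^1(X/S)$ is given by $\omega\cdot C_j>0$ for all $j$.

By Zariski's lemma and adjunction, the intersection form of $Y$ on $Q$ is even and
negative semidefinite, with radical $Q\cap\QQ F$. In particular $\Delta$ is finite
modulo $\ZZ F$. If $\rho=1$, then $C_1$ has arithmetic genus one and $\Delta$ is
empty, and we put $W=\{1\}$. If $\rho\ge2$, the $C_j$ are smooth rational
$(-2)$-curves and are the simple roots of a symmetric affine root system. Its Weyl
group $W$ is generated by the reflections $s_C(l)=l+(l\cdot C)C$ in the components
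$C$. By~\cite[Propositions 3.12 and 5.10]{Kac}, $\Delta$ is the set of real roots
$w(C_j)$, and only the identity of $W$ sends a point of $\aA$ into $\aA$. In
particular $l$ or $-l$ is effective for every $l\in\Delta$.

The category $D(Y/T)$ is Ext-finite with Serre functor $[2]$, and Riemann-Roch
reads $\chi(E,E')=-l(E)\cdot l(E')$. A stable object has only scalar endomorphisms
and no negative self-extensions, so $\chi(E,E)\le2$. Thus in \textit{every}
stability condition, the classes of stable objects lie in
$$\Xi=\bigl(\Delta\cup(Q\cap\QQ F)\bigr)\times\ZZ.$$
We abbreviate $\Stab(D(Y/T))$ to $\Stab(Y/T)$.

\begin{lem}\label{cover}
The set $\Omega$ is open and connected, and each of its points has a neighborhood
which is evenly covered by $\zZ\colon\Stab(Y/T)\to\Hom(\Gamma,\CC)$.
\end{lem}

\noindent\textit{Proof}.
The set $\Xi$ is a finite union of cosets of $\ZZ F\oplus\ZZ$, and any
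$Z\in\GL^+(2,\RR)\times V_{\CC}$ embeds this subgroup as a lattice in $\CC$. So
for some $\varepsilon>0$ we have $|Z(v)|\ge\varepsilon\|v\|$ for all but finitely
many $v\in\Xi$. Hence the complex hyperplanes removed from
$\GL^+(2,\RR)\times V_{\CC}$ form a locally finite family, which proves the first
assertion. If $Z\in\Omega$, then $Z$ has no zero on $\Xi\setminus\{0\}$, and after
decreasing $\varepsilon$ the inequality holds on all of $\Xi$. Then
$c\ge\varepsilon/2$ over the ball of radius $\varepsilon/2$ around $Z$, and
Corollary~\ref{even} applies. $\quad\square$

\subsection*{The standard chamber}
Let $\Stabn\subset\Stab(Y/T)$ be the submanifold where $\lambda=1$
in~(\ref{charge}). On it we write $D=\beta+i\omega$ and $Z=Z_{(\beta,\omega)}$,
and we regard $\zZ$ as a local homeomorphism to $N^1(X/S)_{\CC}$.

For $\omega\in\aA$, the function $Z_{(\beta,\omega)}$ is a stability function on
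the category $\Coh(Y/T)$ of sheaves supported on $X_0$. This category is
Noetherian. Along a descending chain of subsheaves $l$ is eventually constant, and
from then on the phases do not increase. By~\cite[Propositions 2.4 and 5.3]{Br1}
we obtain a stability condition $\sigma_{(\beta,\omega)}$ with heart $\Coh(Y/T)$.

The classes of sheaves lie in the closed cone $(\sum\RR_{\ge0}C_j)\times\RR$, on
which $Z_{(\beta,\omega)}$ vanishes only at the origin. By compactness
$c(\sigma_{(\beta,\omega)})>0$, and the phase of a non-zero sheaf is continuous in
$(\beta,\omega)$, uniformly in the sheaf. The same then holds for $\phi^+$ and
$\phi^-$, which are the extreme phases of subsheaves and of quotients. So
$\beta+i\omega\mapsto\sigma_{(\beta,\omega)}$ is a continuous section of $\zZ$
over $N^1(X/S)+i\aA$. We denote its image by $U\subset\Stabn$, and the component
of $\Stab(Y/T)$ containing $U$ by $\Stab^{\circ}(Y/T)$.

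The heart of $\iota(\sigma_{(\beta,\omega)})$ consists of all coherent sheaves on
$X$ supported on $X_0$. These stability conditions are the standard points
of~\cite{Tod}, so Theorem~\ref{lift} gives a homeomorphism
\begin{equation}\label{reduce}
\Stab^{\circ}(Y/T)\cong\Stab^{\circ}(X/S)
\end{equation}
commuting with $\zZ$. From now on we work only on $Y$.

\begin{lem}\label{points}
Let $\sigma=(Z_{(\beta,\omega)},\pP)\in\Stabn$ with $\omega\in\aA$. If every
skyscraper sheaf $\oO_x$ is stable of phase one, then $\sigma\in U$.
\end{lem}

\noindent\textit{Proof}.
Let $E$ be stable of phase in $(0,1]$, and not a skyscraper sheaf. Comparing
phases, we see that
$$\Hom(E,\oO_x[j])\cong\Hom(\oO_x,E[2-j])^*$$
vanishes for $j<0$ and for $j\ge2$. So at each point the minimal free resolution
of $E$ lies in degrees $-1$ and $0$. Then $H^{-1}(E)$ is both torsion and torsion
free, and $E$ is a sheaf. Thus $\pP((0,1])\subset\Coh(Y/T)$, and an inclusion
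between hearts of bounded t-structures is an equality. $\quad\square$

\subsection*{Crossing a wall}
Assume $\rho\ge2$, and take a component $C$ of $X_0$ and $k\in\ZZ$. The sheaf
$A=\oO_C(k-1)$ is spherical, of class $(C,k)$. By~\cite{ST} there is an
autoequivalence $\Tw_A$ of $D(Y/T)$ with $\Tw_A(A)=A[-1]$ and triangles
$$\mathbf{R}\!\Hom(A,E)\otimes A\longrightarrow E\longrightarrow\Tw_A(E).$$
Put $\Phi_{C,k}(E)=\Tw_A(E\otimes\oO_Y(-kC))$. The tensor product subtracts
$k\,C\cdot l$ from $\chi$, and the twist adds $(C\cdot l)(C,k)$ to the class. So
$\Phi_{C,k}$ acts on $\Gamma$ by
$$(l,n)\longmapsto(s_C(l),n).$$
Let $G$ be the group generated by all the $\Phi_{C,k}$, or the trivial group if
$\rho=1$. It acts on $\Gamma$ through $W$ and preserves $\Stabn$ and $\Omega$.

\begin{lem}\label{wall}
Assume $\rho\ge2$. Let $\sigma=(Z_{(\beta,\omega)},\pP)\in\overline U$, and
suppose that $\omega$ vanishes on exactly one component $C$. Then
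$k-1<\beta\cdot C<k$ for some $k\in\ZZ$. Moreover every
$\tau=(Z_{(\beta',\omega')},\pP')\in\Stabn$ which is close enough to $\sigma$ and
has $\omega'\cdot C<0$ lies in $\Phi_{C,k}(U)$.
\end{lem}

\noindent\textit{Proof}.
The sheaves $\oO_C(m-1)$ and $\oO_x$ are stable throughout $U$, so they are
semistable in $\sigma$. In particular the central charge $\beta\cdot C-m$ is not
zero for any $m\in\ZZ$, and this gives $k$. Taking limits of phases, we find that
$\pP(1)$ contains all the $\oO_x$, as well as
$$A=\oO_C(k-1),\qquad B=\oO_C(k-2)[1].$$
The classes $a=(C,k)$ and $b=(-C,1-k)$ of these objects are linearly independent,
and $a+b=p$.

Put $E_x=\Phi_{C,k}(\oO_x)=\Tw_A(\oO_x)$. If $x\notin C$, then $E_x=\oO_x$. If
$x\in C$, then $E_x$ is the cone of a map $A\oplus A[-1]\to\oO_x$ whose first
component has cone $B$, so $E_x\in B*A$. In both cases $E_x\in\pP(1)$ has class
$p$, and
\begin{equation}\label{nohom}
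\Hom(A,E_x)=\Hom(A[1],\oO_x)=0.
\end{equation}

We claim that for $\tau$ near $\sigma$, the classes of all $\tau$-stable factors
of $A$ and of the $E_x$ lie in $\ZZ_{\ge0}a+\ZZ_{\ge0}b$. These factors have
phases within $d(\sigma,\tau)$ of one, and their classes add up to $a$ or $p$. So
their central charges are bounded. Since $c$ is bounded below near $\sigma$, their
classes lie in a finite set independent of $\tau$ and $x$. After shrinking the
neighborhood, each class $v=(l,n)$ which occurs does so for $\tau$ arbitrarily
close to $\sigma$. In the limit we get $Z_{(\beta,\omega)}(v)\in\RR_{<0}$, where
the value zero is excluded by the lower bound for $c$. Now $v\in\Xi$, so $l$ or
$-l$ is effective, and $\omega\cdot l=0$ forces $l\in\{0,C,-C\}$. The inequality
$\beta\cdot l<n$ then says that $v$ is $p$, $a$ or $b$ plus a non-negative
multiple of $p$. This proves the claim.

By the claim $A$ is $\tau$-stable, and either $E_x$ is $\tau$-stable or it has
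just two stable factors, of classes $a$ and $b$. Suppose the latter holds and
$\omega'\cdot C<0$. The factor $A'$ of class $a$ has the larger phase, so
$\Hom(A',E_x)\ne0$. The objects $A$ and $A'$ are $\tau$-stable of the same phase,
and $\chi(A,A')=2$. By Serre duality there is a non-zero map between them in one
direction, so $A'\cong A$. This contradicts~(\ref{nohom}).

Hence every $\oO_x$ is stable of phase one in $\Phi_{C,k}^{-1}(\tau)$. The
imaginary part of its central charge is $\omega'\circ s_C$, which is positive on
$C$ and close to $\omega\circ s_C=\omega$. It is therefore ample, and
Lemma~\ref{points} applies. $\quad\square$

\subsection*{The normalized component}
Let $\Sigma$ be the connected component containing $U$ of the open subset
$\{\omega\cdot F>0\}$ of $\Stabn$. We call the hyperplanes $\omega\cdot l=0$, for
$l\in\Delta$, \textit{walls}. They are locally finite where $\omega\cdot F>0$,
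because $\Delta$ is finite modulo $\ZZ F$. A \textit{chamber} is a connected
component of the part of $\Sigma$ which lies over no wall.

\begin{prop}\label{chamber}
Every chamber has the form $g(U)$ with $g\in G$, and $\zZ(\Sigma)\subset\Omega$.
\end{prop}

\noindent\textit{Proof}.
The set $U$ is the image of a section over a component of the complement of the
walls, so it is a chamber. Points over two or more walls have real codimension at
least two. So any two chambers are joined by a finite chain in which consecutive
chambers share a boundary point over a single wall. By Lemma~\ref{wall}, a chamber
adjacent to $g(U)$ in this way is $g\Phi_{C,k}(U)$ for some $C$ and $k$. This
proves the first assertion.

Suppose that $(\beta+i\omega)\cdot l\in\ZZ$ at $\sigma\in\Sigma$, for some
$l\in\Delta$. Moving $\omega$ slightly inside the wall of $l$, we may assume that
it lies on no other wall. Applying an element of $G$, we may assume
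$\sigma\in\overline U$. Then $l=\pm C$, where $C$ is the only component on which
$\omega$ vanishes. This contradicts the first assertion of Lemma~\ref{wall}.
$\quad\square$

\vspace{3mm}

For irreducible fibers we need a classical fact (see~\cite{At} and~\cite{BK}).
We include the well-known induction on Farey fractions.

\begin{lem}\label{farey}
Let $C$ be an integral projective curve of arithmetic genus one. For coprime
integers $r>0$ and $e$, there is a slope stable vector bundle on $C$ of rank $r$
and degree $e$.
\end{lem}

\noindent\textit{Proof}.
For $r=1$ take a line bundle. For $r>1$ write $(r,e)=(r_1,e_1)+(r_2,e_2)$ with
$r_j>0$ and $r_1e_2-r_2e_1=1$, and let $E_1$, $E_2$ be stable bundles with these
invariants. Since $\chi(E_2^{\vee}\otimes E_1)=-1$, there is a non-split extension
$0\to E_1\to E\to E_2\to0$. Let $E'\subset E$ be a stable subsheaf of maximal
slope. Its slope exceeds $e_1/r_1$, so the map $E'\to E_2$ is not zero. This map
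is not an isomorphism, so the slope of $E'$ is less than $e_2/r_2$. Hence the
rank and degree of $E'$ are $m_1(r_1,e_1)+m_2(r_2,e_2)$ with integers $m_j\ge1$.
Comparing ranks gives $m_1=m_2=1$, and $E'=E$. $\quad\square$

\begin{prop}\label{closed}
$\Sigma$ is a connected component of $\Stabn$.
\end{prop}

\noindent\textit{Proof}.
Otherwise there is $\sigma\in\overline\Sigma$ with $\omega\cdot F=0$. Take a small
ball $O\subset N^1(X/S)_{\CC}$ around $\zZ(\sigma)$ and a section over $O$ through
$\sigma$, on which $c\ge c_0>0$. The half ball
$O^+=\{D\in O:\Imm D\cdot F>0\}$ is connected, so its lift lies in $\Sigma$.

Suppose $\rho\ge2$, so that $F$ and $C_1$ are linearly independent. Choose
$D\in O$ such that $u=D\cdot F$ is real and $z=D\cdot C_1$ is not. Take integers
$n$ and $k$ with $|n|$ large, $n\Imm z<0$ and $|k-nu|\le1$. Then $(k-z)/n$ is
close to $u$ and has positive imaginary part. So there is $D'\in O^+$ with
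$D'\cdot F=(k-z)/n$ and $D'\cdot C_1=z$. Now $D'\cdot(C_1+nF)=k$ and
$C_1+nF\in\Delta$, contrary to Proposition~\ref{chamber}.

Suppose $\rho=1$, so that $\Sigma=U$. Choose $D_0\in O$ such that
$D_0\cdot C_1=e/r$ is rational. The bundle on $C_1$ given by Lemma~\ref{farey} is
stable throughout $U$. Its central charge $rD\cdot C_1-e$ tends to zero as
$D\in O^+$ tends to $D_0$. This contradicts $c\ge c_0$. $\quad\square$

\subsection*{Proof of Theorem~\ref{main1}}
The action map $\CC\times\Stabn\to\{\lambda\neq0\}\subset\Stab(Y/T)$ is a covering
with group $2\ZZ$. By Proposition~\ref{closed}, $\CC\cdot\Sigma$ is therefore a
connected component of $\{\lambda\ne0\}$. On $\CC\cdot g(U)$ the objects
$g(\oO_x)$ are stable of class $p$. So by Proposition~\ref{chamber} the inequality
$|\lambda|\ge c(\sigma)\|p\|$ holds on a dense subset of $\CC\cdot\Sigma$. As $c$
is locally bounded below, the closure of $\CC\cdot\Sigma$ does not meet
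$\{\lambda=0\}$. Thus
$$\Stab^{\circ}(Y/T)=\CC\cdot\Sigma.$$
This space is mapped into $\Omega$ by Proposition~\ref{chamber}, and it is a
covering space of $\Omega$ by Lemma~\ref{cover}.

It remains to show that the deck transformations act transitively on one fiber.
Let $\sigma\in U$, and let $\sigma'\in\Stab^{\circ}(Y/T)$ have the same central
charge. Then $\sigma'=\sigma''[2m]$ with $m\in\ZZ$ and $\sigma''\in\Sigma$. The
point $\sigma''$ lies over no wall, so $\sigma''\in g(U)$ for some $g\in G$. The
image of $g$ in $W$ sends a point of $\aA$ into $\aA$, so $g$ acts trivially on
$\Gamma$. Since $\zZ$ is injective on $U$, we get $\sigma''=g(\sigma)$. Hence
$g\circ[2m]$ commutes with $\zZ$ and sends $\sigma$ to $\sigma'$. In particular it
preserves $\Stab^{\circ}(Y/T)$, so it is a deck transformation. The covering is
regular, and~(\ref{reduce}) completes the proof. $\quad\square$

\section{Stability conditions for $K3$ fibrations}

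In this section $f$ is a smooth $K3$ fibration, so $S=\Spec\CC[[t]]$, and we take
$Y=X_0$. Let $\Gamma=\nN(X_0)=\ZZ\oplus\operatorname{NS}(X_0)\oplus\ZZ$. We
identify $\Hom(\Gamma,\CC)$ with $\Gamma_{\CC}$ by the Mukai pairing.

\subsection*{The closed fiber}
The vectors in $\Gamma_{\CC}$ whose real and imaginary parts span a positive
definite plane form two connected components, exchanged by conjugation. Let
$\pP^+(X_0)$ be the one containing $e^{\beta+i\omega}$ for ample $\omega$. Let
$\pP_0^+(X_0)$ be the complement in it of the hyperplanes $\delta^{\perp}$, for
$\delta\in\Gamma$ with $\delta^2=-2$. For rational $\beta$ and $\omega$ with
$\omega$ ample, let $\aA_{(\beta,\omega)}$ be the tilt of $\Coh X_0$ at the
$\omega$-slope $\beta\cdot\omega$. Together with $e^{\beta+i\omega}$ it defines a
stability condition $\sigma_{(\beta,\omega)}$, provided that no spherical sheaf
has central charge in $\RR_{\le0}$. This holds for instance if
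$\omega^2>2$~\cite[Sections 6 and 7]{Br2}.

\begin{thm}\label{K3}{\bf\cite[Theorem 1.1]{Br2}}
The set $\pP_0^+(X_0)$ is open in $\Gamma_{\CC}$. The $\sigma_{(\beta,\omega)}$
lie in one connected component $\Stab^{\circ}(X_0)$, and
$\zZ\colon\Stab^{\circ}(X_0)\to\pP_0^+(X_0)$ is a regular covering map.
\end{thm}

Since the image is open, $\|\cdot\|_{\sigma}$ is finite on $\Gamma_{\CC}$ by
\cite[Theorem 1.2]{Br1}. So $c>0$ on this component.

\subsection*{Proof of Theorem~\ref{main2}}
By Theorem~\ref{lift}, $\iota(\Stab^{\circ}(X_0))$ is a connected component of the
space of locally finite stability conditions on $D(X/S)$ with central charge in
$\Gamma_{\CC}$. By Theorem~\ref{K3} it is a regular covering of $\pP_0^+(X_0)$.

For $P\in D^b(\Coh X)$ we have $\chi(P,i_*E)=\chi(\mathbf{L}i^*P,E)$. So the
central charges which are numerical on $D(X/S)$ form the subspace
$$L=\CC\oplus N^1(X/S)_{\CC}\oplus\CC\subset\Gamma_{\CC}.$$
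The standard points of~\cite[Section 6]{Tod} have central charge
$e^{\beta+i\omega}\in L$, and their heart is the extension closure of
$i_*\aA_{(\beta,\omega)}$. They are thus the points
$\iota(\sigma_{(\beta,\omega)})$. Hence $\Stab^{\circ}(X/S)$ is a connected
component of the restriction of the above covering to
$\pP_0^+(X/S)=L\cap\pP_0^+(X_0)$.

This base is connected. Indeed the real points of $L$ have signature
$(2,\dim N^1(X/S))$, so the positive two-frames in $L$ form two conjugate
components, and $L\cap\pP^+(X_0)$ is one of them. No $\delta^{\perp}$ contains $L$,
since the standard points exist. Removing countably many complex hyperplanes
preserves connectedness.

Finally, over a connected manifold, any component of the restriction of a regular
covering is a regular covering. This is because a deck transformation which sends
one point of the component to another preserves the component. $\quad\square$

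\section{(Appendix) Vertical divisors and roots}

Here we compare the target of Theorem~\ref{main1} with the one in~\cite{Tod},
using the notation of Section~4. Let $V'\subset V$ be the span of the
$f$-vertical divisors. Toda's group $W_{\rm ref}$ is generated by the reflections
$w_E(l)=l+(E\cdot l)[E\cap Y]$, for vertical prime divisors $E\ne Y$. His set
$\Lambda$ consists of the sums of smooth rational components of $X_0$ whose dual
graph is a Dynkin diagram. So $\Lambda\subset\Delta$, and $\Lambda$ contains every
$C_j$ if $\rho\ge2$. The target in~\cite[Theorem 1.1]{Tod} is defined like
$\Omega$, with $V'$ and $W_{\rm ref}\cdot\Lambda$ in place of $V$ and $\Delta$.

If $V'\ne V$, that target has smaller dimension than $\Stab^{\circ}(X/S)$, so it
cannot be covered by it. For an example, take
$$X=\{xyz+z^3+t_1x^3+t_2y^3=0\}\subset\mathbb{P}^2_S,\qquad
S=\Spec\CC[[t_1,t_2]].$$
The closed fiber is the union of a line and a conic, meeting at $[1:0:0]$ and
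$[0:1:0]$. The Jacobian criterion at these points shows that $X$ and a general $Y$
are regular. The discriminant locus is $t_1t_2(1+27t_1t_2)=0$, and when exactly
one $t_j$ vanishes the cubic is irreducible. So all fibers other than $X_0$ are
integral, and every vertical divisor is principal. Thus $V'=0$, while $\dim V=1$.

In all remaining cases Theorem~\ref{main1} is literally Toda's statement:

\begin{prop}
If $V'=V$, then $W_{\rm ref}\cdot\Lambda=\Delta$.
\end{prop}

\noindent\textit{Proof}.
For $\rho=1$ both sides are empty. For $\rho\ge2$ it suffices to show that
$W_{\rm ref}=W$. We first extend each component $C=C_j$ to a divisor on $X$.

Let $t$ be an equation of $T$, and let $X'$ be the base change of $X$ to the
completed local ring of $S$ at the generic point of $T$. By the exponential map
and Grothendieck's existence theorem, the kernels of the restriction maps from
$\Pic X$ and from $\Pic X'$ to the locus $t=0$ are $\QQ$-vector spaces. Also
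$\Pic X\to\Pic Y$ is surjective, since $H^2(\oO_Y)=0$.

Let $M\in\Pic X$ extend $\oO_Y(C)$. Since $M\cdot F=0$, some positive multiple
$mM$ is numerically equivalent to a vertical divisor $D$, and we may discard the
principal component $Y$ from $D$. By Zariski's lemma $D|_Y-mC\in\QQ F$. After
passing to a further multiple, $\oO_X(D)$ and $M^{\otimes m}$ are isomorphic on
$Y$. As the first kernel is divisible, we can change the extension $M$ so that
$M^{\otimes m}\cong\oO_X(D)$. Then $M|_{X'}$ is a torsion element of the second
kernel, so it is trivial. In particular $M$ is trivial on the generic fiber of $f$.

The sequence $0\to\oO_Y(-C)\to\oO_Y\to\oO_C\to0$ shows that
$H^1(\oO_Y(-C))\cong H^1(\oO_Y)$, which is free of rank one over $R/(t)$ because
we are in characteristic zero. Base change, Serre duality and Riemann-Roch on
$X_0$ now give $h^0(M|_{X_0})=h^1(M|_{X_0})=1$. So $\mathbf{R}f_*M$ is represented
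by a complex $R\to R$. Its differential is zero, since $M$ is trivial on the
generic fiber. Hence the section of $\oO_Y(C)$ defining $C$ lifts to $M$.

Let $E_j$ be the zero divisor of the lift, so that $E_j\cap Y=C_j$ as schemes.
Then $E_j$ is a vertical prime divisor, it is smooth and proper over $\CC[[t]]$
with closed fiber $C_j$, and $w_{E_j}=s_{C_j}$. Let $E$ be any other vertical prime
divisor. Computing on the generic fiber of $E_j$ gives $E\cdot C_j\ge0$ for every
$j$. Since $E\cdot F=0$, the divisor $E$ is numerically trivial and $w_E$ is the
identity. Therefore $W_{\rm ref}=W$. $\quad\square$

\end{document}
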